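\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\dx}{\Delta x}
\newcommand{\dt}{\Delta t}
\newcommand{\eps}{\varepsilon}
\newcommand{\uloc}{u^{\mathrm{loc}}}
\newcommand{\unum}{u^{\Delta,\delta}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title[Error estimates for nonlocal conservation laws]{Nonlocal conservation laws.\\ Sharp error estimates for the pair-interaction model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

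\begin{abstract}
Du, Huang, and LeFloch proved by compactness that a monotone scheme for their nonlocal pair-interaction model converges to the nonlocal solution as the mesh size $\dx$ tends to zero, and to the local entropy solution if the horizon $\delta$ tends to zero as well. We replace both statements by explicit $L^1$ error bounds, valid for all $\delta$, $\dx$ and $t$, all monotone Lipschitz fluxes, and all integrable kernels. For data of bounded variation, the distance to the nonlocal solution is $O(\sqrt{\dx})$ uniformly in the kernel, $o(\sqrt{\dx})$ for each kernel, and $O(\dx)$ for kernels with finite interaction rate. For rescaled kernels of the latter type we obtain the optimal two-parameter bound $\dx\sqrt{1+t/(\delta+\dx)}$. It holds for the original scheme under structural conditions on the flux and the kernel, and without these conditions after a change of quadrature weights. The proofs couple interactions of different lengths and use a refinement of Chernoff's inequality for nonexpansive maps.
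\end{abstract}

\maketitle

\section{Introduction}

\subsection{Objective of this paper}

This paper is about the accuracy of monotone discretizations of the {\bf nonlocal pair-interaction model} of Du, Huang, and LeFloch \cite{DHL},
\begin{equation}\label{eq:model}
u_t+\int_0^\delta\frac{g(u,\tau_hu)-g(\tau_{-h}u,u)}{h}\,\omega(h)\,dh=0,\qquad u(\cdot,0)=u_0 .
\end{equation}
Here $\tau_hu(x)=u(x+h)$, the kernel $\omega$ is a probability density on $(0,\delta]$, and $g$ is a monotone two-point flux. With $f(u)=g(u,u)$, the formal limit for vanishing \emph{horizon} $\delta$ is
\begin{equation}\label{eq:local}
u_t+f(u)_x=0,\qquad u(\cdot,0)=u_0 .
\end{equation}
We write $u^\delta$ and $\uloc$ for the entropy solutions of these problems, and $\unum$ for the piecewise constant function generated by the scheme
\begin{equation}\label{eq:scheme}
u_j^{n+1}=u_j^n-\dt\sum_{k\ge1}W_k\big(g(u_j^n,u_{j+k}^n)-g(u_{j-k}^n,u_j^n)\big),
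\end{equation}
whose weights $W_k$ come from a quadrature of the integral in \eqref{eq:model}.

The main convergence theorem of \cite{DHL} concerns data in $L^1\cap L^\infty$. It states that $\unum\to u^\delta$ as $\dx\to0$ with $\delta$ fixed, and that $\unum\to\uloc$ as $(\delta,\dx)\to(0,0)$. Thus the scheme is asymptotically compatible in the sense of Tian and Du \cite{TD}. The theorem gives no rate, and does not say how the mesh must be chosen for a given horizon. Our purpose is to determine how the error depends on both parameters.

\subsection{Background on nonlocal models}

Numerical experiments with \eqref{eq:scheme} were carried out by Du and Huang \cite{DH}. Fjordholm and Ruf \cite{FR} constructed a formally second-order scheme, whose convergence they also proved by compactness, and showed that weak solutions are unique when $\int\omega(h)h^{-1}dh<\infty$. We know of no earlier error estimate for \eqref{eq:scheme}.

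Rates are available for a different family of nonlocal laws, in which the velocity depends on a convolution of the unknown. For a fixed kernel, Aggarwal, Holden, and Vaidya \cite{AHV} obtained the order $1/2$. For traffic models, Colombo, Crippa, Marconi, and Spinolo \cite{CCMS} proved that the convolved density is within $O(\delta+\sqrt{\delta t})$ of the local solution, and De Nitti and Huang \cite{DNH} proved the discrete counterpart $O(\delta+\dx+\sqrt{\delta t}+\sqrt{\dx\,t})$. Closer in structure to \eqref{eq:model} are equations with degenerate nonlocal diffusion. For these, see Alibaud, Cifani, and Jakobsen \cite{ACJ1,ACJ2} on continuous dependence and Cifani and Jakobsen \cite{CJ} on error estimates.

\subsection{Properties of the error}

Let $L$ be the sum of the two Lipschitz constants of $g$, and set
\begin{equation}\label{eq:Lambda}
\Lambda(\eps)=\int_0^\delta\frac{\omega(h)}{h+\eps}\,dh,\qquad N=Lt\,\Lambda(\dx),\qquad \bar h=\int_0^\delta h\,\omega(h)\,dh .
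\end{equation}
For data of bounded variation and $L\dt\le\dx$, Theorem~\ref{thm:BV} gives the following bounds, up to a factor $C\TV(u_0)$ with $C$ an absolute constant.
\begin{itemize}
\item For the scheme of \cite{DHL}, with any flux and kernel, the distance from $\unum$ to $u^\delta$ is at most $\inf_{\eps\ge\dx}(\eps+Lt\dx\,\Lambda(\eps))$. The distance to $\uloc$ is at most $\dx+\sqrt{Lt(\bar h+\dx)}$.
\item The first bound improves to $\dx\sqrt{1+N}$ if $\omega(h)/h$ is nonincreasing and $g(a,b)=f^+(a)+f^-(b)$. This covers the upwind, Engquist--Osher, and Lax--Friedrichs fluxes.
\item With weights obtained by linear interpolation, the bound $\dx\sqrt{1+N}$ holds for every flux and every kernel.
\end{itemize}
For a fixed kernel and a fixed time, the resulting orders are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
kernel & general bound & improved bound\\ \hline
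$\int\omega(h)h^{-1}dh<\infty$ & $\dx$ & $\dx$\\
bounded & $\dx\,|\log\dx|$ & $\dx\,|\log\dx|^{1/2}$\\
$\omega(h)=O(h^{-\alpha})$, $0<\alpha<1$ & $\dx^{1/(1+\alpha)}$ & $\dx^{1-\alpha/2}$\\
arbitrary & $o(\dx^{1/2})$ & $o(\dx^{1/2})$
\end{tabular}
\end{center}
If $\omega(h)=\delta^{-1}\rho(h/\delta)$ and $c_\rho=\int_0^1\rho(s)s^{-1}ds$ is finite, the improved bound gives
\begin{equation}\label{eq:headline}
\|\unum(t)-u^\delta(t)\|_{L^1(\R)}\le C\TV(u_0)\,\dx\,\sqrt{1+\frac{c_\rho Lt}{\delta+\dx}} .
\end{equation}
This describes the whole transition from order $1$, for a fixed horizon, to order $1/2$, for $\delta\lesssim\dx$. Theorem~\ref{thm:sharp} shows that \eqref{eq:headline} is optimal. Theorem~\ref{thm:main} extends all upper bounds to data in $L^1\cap L^\infty$, and so contains the convergence theorem of \cite{DHL}.

\subsection{The relation with classical error estimates}

For $\delta\le\dx$, \eqref{eq:scheme} is a three-point monotone scheme \cite{CM}. Its order $1/2$ is due to Kuznetsov \cite{Ku}, and was shown to be sharp by Tang and Teng \cite{TT}. Our bounds of order $1/2$ are of this classical type. To go beyond them we need two further arguments.

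In space, we double the variables as Kru\v{z}kov \cite{Kr} and Kuznetsov do, but we match an interaction of length $h$ in one solution with an interaction of a different length in the other. The idea of combining a coupling of jump measures with doubling of variables is taken from Guillen, Mou, and \'Swi\k{e}ch \cite{GMS}, who used it for viscosity solutions. The gain is analogous to the dependence on the square root of the viscosity found by Cockburn and Gripenberg \cite{CG}; see \cite{ACJ2} for fractional diffusion.

In time, consider $n$ Euler steps of size $\theta\le1$ for $y'=Ty-y$ with $T$ nonexpansive. The nonlinear Chernoff inequality bounds the error by a multiple of $\theta\sqrt n$; see Miyadera and Oharu \cite{MO} and Vigeral \cite{V}. This would again limit the order to $1/2$. Lemma~\ref{lem:euler} replaces $\theta\sqrt n$ by $\theta\sqrt{1+n\theta}$. Its proof adapts the recursive transport bounds of Cominetti, Soto, and Vaisman \cite{CSV} and Bravo and Cominetti \cite{BC}.

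\subsection{Summary of this paper}

Section~\ref{sec:model} studies the dependence of solutions on the kernel, Section~\ref{sec:scheme} treats the time discretization, and Section~\ref{sec:rates} contains the error estimates and the lower bounds. The only external result needed is Kru\v{z}kov's theorem for \eqref{eq:local}. Two questions are left open. We do not know whether the orders in the second and third rows of the table are optimal, nor whether the improved bound holds for the original weights when the flux does not split.

\section{The nonlocal pair-interaction model}\label{sec:model}

\subsection{Flux and interaction kernel}

We write $\|\cdot\|$ for the norm of $L^1(\R)$, and $\TV(u)=\sup_{s\neq0}\|\tau_su-u\|/|s|$. Fix a compact interval $I$ containing the values of the initial data. Let $\X$ be the set of measurable functions $\R\to I$, and let $\X_V=\{u\in\X:\TV(u)\le V\}$. These functions need not be integrable.

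Our only standing assumption on $g:I^2\to\R$ is that, for $a\le a'$ and $b\le b'$,
\begin{equation}\label{eq:g}
0\le g(a',b)-g(a,b)\le L_1(a'-a),\qquad 0\le g(a,b)-g(a,b')\le L_2(b'-b).
\end{equation}
We put $L=L_1+L_2>0$. All fluxes admitted in \cite{DHL} satisfy \eqref{eq:g}. We call $g$ \emph{split} if $g(a,b)=f^+(a)+f^-(b)$ for some functions $f^\pm$. The kernel $\omega$ is nonnegative, vanishes outside $(0,\delta]$, and has integral one.

It is convenient to treat the model and its discretizations together. A \emph{jump measure} is a nonnegative Borel measure $\mu$ on $(0,\infty)$ with $\int h\,d\mu\le1$. It is \emph{normalized} if $\int h\,d\mu=1$. Set
\[
D_hu=g(u,\tau_hu)-g(\tau_{-h}u,u),\qquad A_\mu u=\int D_hu\,d\mu(h).
\]
Equation \eqref{eq:model} corresponds to $d\mu=\omega(h)h^{-1}dh$. Note that $D_0=0$ and
\begin{equation}\label{eq:D}
\|D_hu\|\le Lh\TV(u),\qquad \|D_hu-D_hv\|\le2L\|u-v\| .
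\end{equation}
Hence $\|A_\mu u\|\le LV$ on $\X_V$. By dominated convergence, $A_\mu$ is continuous on $\X_V$ for the $L^1$ distance.

\begin{lemma}\label{lem:step}
Let $\mu$ have finite mass $\lambda$, and let $s\ge0$ satisfy $sL\lambda\le1$. Then $H=\mathrm{Id}-sA_\mu$ maps $\X$ and each $\X_V$ into themselves, and $\|Hu-Hv\|\le\|u-v\|$.
\end{lemma}

\begin{proof}
Let $w=u-v$. By \eqref{eq:g}, $g(u,\tau_hu)-g(v,\tau_hv)=\alpha_hw-\beta_h\tau_hw$ with measurable coefficients $0\le\alpha_h\le L_1$ and $0\le\beta_h\le L_2$. Therefore
\[
Hu-Hv=\Big(1-s\int(\alpha_h+\tau_{-h}\beta_h)\,d\mu\Big)w+s\int\big(\beta_h\tau_hw+\tau_{-h}(\alpha_hw)\big)\,d\mu .
\]
All coefficients are nonnegative, so $H$ preserves order. As it fixes constants, it preserves $\X$. Taking absolute values and integrating gives the contraction property. Since $H$ commutes with translations, it does not increase $\TV$.
\end{proof}

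\subsection{Entropy inequality and strong solutions}

We use the four-point entropy flux
\[
q(a,b;c,d)=g(a\vee c,b\vee d)-g(a\wedge c,b\wedge d).
\]
It is $L_1$-Lipschitz in each of $a,c$ and $L_2$-Lipschitz in each of $b,d$, and $|q|\le L_1|a-c|+L_2|b-d|$.

\begin{lemma}\label{lem:kato}
For all $a,a_\pm,c,c_\pm\in I$,
\[
\sgn(a-c)\big(g(a,a_+)-g(a_-,a)-g(c,c_+)+g(c_-,c)\big)\ge q(a,a_+;c,c_+)-q(a_-,a;c_-,c).
\]
\end{lemma}

\begin{proof}
If $a\ge c$, the monotonicity of $g$ gives
\[
q(a,a_+;c,c_+)\le g(a,a_+)-g(c,c_+),\qquad q(a_-,a;c_-,c)\ge g(a_-,a)-g(c_-,c).
\]
The case $a\le c$ is symmetric. If $a=c$, the inequality holds with both signs, hence also with $\sgn0=0$.
\end{proof}

\begin{definition}
A \emph{strong solution} with jump measure $\mu$ and data $u_0$ is a map $u:[0,\infty)\to\X_V$, for some $V$, such that $u-u_0\in C^1([0,\infty);L^1(\R))$, $u(0)=u_0$, and $u'=-A_\mu u$.
\end{definition}

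We shall use the chain rule $\partial_t|w|=\sgn(w)\,\partial_tw$, valid for $w\in C^1([0,\infty);L^1_{loc})$. Together with Lemma~\ref{lem:kato} for $c_\pm=c$, it shows that a strong solution satisfies
\begin{equation}\label{eq:entropy}
\iint\Big(|u-c|\,\phi_t+\int(\tau_h\phi-\phi)\,q(u,\tau_hu;c,c)\,d\mu(h)\Big)dx\,dt\ge0
\end{equation}
for $c\in I$ and $0\le\phi\in C_c^1(\R\times(0,\infty))$. This is the entropy inequality of \cite{DHL}.

\begin{proposition}\label{prop:exist}
For every jump measure $\mu$ and $u_0\in\X_V$ there is a unique strong solution $S_\mu(t)u_0$. It takes values in $\X_V$, is $LV$-Lipschitz in time, and satisfies $\|S_\mu(t)u_0-S_\mu(t)v_0\|\le\|u_0-v_0\|$ for $v_0\in\X_V$.
\end{proposition}

\begin{proof}
If $u-v\in L^1$, integration of Lemma~\ref{lem:kato} gives $\int\sgn(u-v)(D_hu-D_hv)\,dx\ge0$. By the chain rule and \eqref{eq:D}, two strong solutions $u,v$ with values in $\X_V$ and jump measures $\mu,\mu'$ therefore satisfy
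\begin{equation}\label{eq:crude}
\|u(t)-v(t)\|\le\|u(0)-v(0)\|+LVt\int h\,d|\mu-\mu'| .
\end{equation}
This proves uniqueness and contraction.

Suppose that $\mu$ has finite mass $\lambda>0$. By Lemma~\ref{lem:step}, $T=\mathrm{Id}-(L\lambda)^{-1}A_\mu$ is a nonexpansive self-map of the closed convex set $K=\X_V\cap(u_0+L^1)$. The problem is equivalent to
\[
u(t)=e^{-L\lambda t}u_0+L\lambda\int_0^te^{-L\lambda(t-s)}Tu(s)\,ds,
\]
and the right-hand side is a strict contraction of $C([0,t_0];K)$ for every $t_0$. For general $\mu$, the solutions for the restrictions of $\mu$ to $(1/n,\infty)$ form a Cauchy sequence by \eqref{eq:crude}. By \eqref{eq:D} and dominated convergence, the limit satisfies $u(t)=u_0-\int_0^tA_\mu u(s)\,ds$. The integrand is continuous and has norm at most $LV$.
\end{proof}

Now let $u_0\in\X\cap L^1$, and define
\begin{equation}\label{eq:modulus}
m(\eta)=\sup_{|s|\le\eta}\|\tau_su_0-u_0\|,\qquad u_0^\eta=\frac1\eta\int_0^\eta\tau_su_0\,ds .
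\end{equation}
Then $u_0^\eta\in\X$, $\|u_0^\eta-u_0\|\le m(\eta)$, and $\TV(u_0^\eta)\le m(\eta)/\eta$. Since $m(\eta)\to0$ as $\eta\to0$, the contraction $S_\mu(t)$ extends by continuity to such data, and \eqref{eq:entropy} persists. For either class of data we set $u^\delta(t)=S_\mu(t)u_0$ with $d\mu=\omega(h)h^{-1}dh$. This is the entropy solution constructed in \cite{DHL}: by Theorem~\ref{thm:main}, it is the limit of the same scheme.

\subsection{The continuous dependence theory}

A \emph{coupling} of two jump measures $\mu,\mu'$ is a nonnegative Borel measure $\pi$ on $[0,\infty)^2\setminus\{(0,0)\}$ whose marginals, restricted to $(0,\infty)$, are $\mu$ and $\mu'$. Mass on the axes represents interactions without a partner. The \emph{cost} of $\pi$ is
\[
\cost(\pi)=\int(\ell-h)^2\,d\pi(h,\ell).
\]
We call $\pi$ \emph{centered} if $d\pi=dp_h(\ell)\,d\mu(h)$, where each $p_h$ is a probability measure on $[0,\infty)$ with mean $h$.

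\begin{theorem}{\bf (Continuous dependence on the kernel)}\label{thm:dep}
Let $u_0\in\X_V$, let $\mu,\mu'$ be normalized jump measures, and put $u(t)=S_\mu(t)u_0$ and $v(t)=S_{\mu'}(t)u_0$.

(i) Let $d\nu=h\,d\mu(h)$, and let $\kappa>0$ be a Borel map that pushes $\nu$ forward to $\ell\,d\mu'(\ell)$. Then, for all $\eps>0$,
\[
\|u(t)-v(t)\|\le V\Big(\eps+2Lt\int\frac{|\kappa(h)-h|}{\max\{h,\kappa(h),\eps\}}\,d\nu(h)\Big).
\]

(ii) Let $\pi$ be a coupling of $\mu$ and $\mu'$. If $\pi$ is centered, or if $g$ is split, then
\[
\|u(t)-v(t)\|\le V\sqrt{6Lt\,\cost(\pi)} .
\]
\end{theorem}

\begin{proof}
1) Let $\pi$ be any coupling, and note that $\int(h+\ell)\,d\pi=2$. Omitting the time variable, define
\[
E(z)=\|\tau_zu-v\|,\qquad Q(z;h,\ell)=\int_\R q\big(u(y+z),u(y+z+h);v(y),v(y+\ell)\big)\,dy .
\]
Both integrals converge, because $u-v\in L^1$ and $u,v\in\X_V$. The function $E$ is $V$-Lipschitz in $z$, and $Q$ is $LV$-Lipschitz in each of $z,h,\ell$. Since $D_0=0$, we have $\partial_t(\tau_zu-v)=-\int(\tau_zD_hu-D_\ell v)\,d\pi$. Apply Lemma~\ref{lem:kato} with
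\[
a=u(y+z),\quad a_\pm=u(y+z\pm h),\quad c=v(y),\quad c_\pm=v(y\pm\ell).
\]
Integrate in $y$, replacing $y$ by $y+\ell$ in the last term of the lemma. This gives
\begin{equation}\label{eq:Et}
\partial_tE(z)\le\int\big(Q(z+\ell-h;h,\ell)-Q(z;h,\ell)\big)\,d\pi .
\end{equation}
Fix $\eps>0$ and let
\[
R(s;h,\ell)=\frac{Q(s+\eps;h,\ell)-Q(s-\eps;h,\ell)}{2\eps}.
\]
Then
\begin{equation}\label{eq:R}
|R|\le LV,\qquad R\text{ is $(LV/\eps)$-Lipschitz in each of }s,h,\ell .
\end{equation}
Moreover, $R$ is the derivative in $s$ of the average of $Q(z+s;h,\ell)$ over $|z|<\eps$. The corresponding average of $E(z)$ differs from $E(0)$ by at most $V\eps/2$. Averaging \eqref{eq:Et} and integrating in time, we obtain
\begin{equation}\label{eq:basic}
\|u(t)-v(t)\|\le V\eps+\int_0^tJ\,dt',\qquad J=\int\Big(\int_0^{\ell-h}R(s;h,\ell)\,ds\Big)d\pi .
\end{equation}

2) To prove (i), let $\ell=\kappa(h)$ and $M=h\vee\ell$. Place mass $1/M$ at $(h,\ell)$, mass $1/h-1/M$ at $(h,0)$, and mass $1/\ell-1/M$ at $(0,\ell)$. Integration against $d\nu(h)$ produces a coupling, for which $J=\int J_h\,d\nu$ with
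\[
J_h=\begin{cases}
\displaystyle\frac{\ell-h}{\ell}\int_0^1\big(R(\theta(\ell-h);h,\ell)-R(-\theta h;h,0)\big)\,d\theta,& h\le\ell,\\[3mm]
\displaystyle\frac{h-\ell}{h}\int_0^1\big(R(\theta\ell;0,\ell)-R(\theta(\ell-h);h,\ell)\big)\,d\theta,& h>\ell .
\end{cases}
\]
In both cases the arguments of $R$ differ by a total of $(1+\theta)M\le2M$. By \eqref{eq:R},
\[
|J_h|\le\frac{|\ell-h|}{M}\,2LV\min\Big\{1,\frac M\eps\Big\}=2LV\frac{|\ell-h|}{M\vee\eps},
\]
and (i) follows from \eqref{eq:basic}.

3) Under either hypothesis of (ii),
\begin{equation}\label{eq:cancel}
\int(\ell-h)\,R(0;h,h)\,d\pi=0 .
\end{equation}
For centered $\pi$, integrate first in $\ell$. For split $g$ we have
\[
q(a,b;c,d)=|f^+(a)-f^+(c)|-|f^-(b)-f^-(d)|,
\]
so a translation of $y$ in the second term shows that $Q(z;h,h)$ does not depend on $h$. Neither does $R(0;h,h)$, and $\int(\ell-h)\,d\pi=0$ because both measures are normalized.

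Subtracting \eqref{eq:cancel} from $J$ and using \eqref{eq:R}, we find
\[
|J|\le\frac{LV}\eps\int\Big(\int_0^{|\ell-h|}(s+|\ell-h|)\,ds\Big)d\pi=\frac{3LV}{2\eps}\,\cost(\pi).
\]
Minimizing \eqref{eq:basic} over $\eps$ gives (ii).
\end{proof}

\subsection{The local limit}

We recall Kru\v{z}kov's theorem (\cite{Kr}; see \cite[Chapter 6]{Br} for Lipschitz $f$). For bounded data there is exactly one bounded function $\uloc$ that attains the data in $L^1_{loc}$ and satisfies
\[
|u-c|_t+\big(\sgn(u-c)(f(u)-f(c))\big)_x\le0
\]
in distributions for all $c$. The solution map is an $L^1$ contraction.

\begin{proposition}\label{prop:local}
If $u_0\in\X_V$ and $\mu$ is normalized, then
\[
\|S_\mu(t)u_0-\uloc(t)\|\le V\Big(8Lt\int h^2\,d\mu\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $v_\eta$ be the strong solution with data $u_0$ whose jump measure is the mass $1/\eta$ at the point $\eta$. Theorem~\ref{thm:dep}(i) with $\kappa\equiv\eta$ gives, after minimization over $\eps$,
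\begin{equation}\label{eq:eta}
\|S_\mu(t)u_0-v_\eta(t)\|\le V\Big(8Lt\int|h-\eta|\,h\,d\mu\Big)^{1/2}.
\end{equation}
In particular $\|v_{\eta'}(t)-v_\eta(t)\|\le V\sqrt{8Lt|\eta'-\eta|}$. Thus $v_\eta$ converges as $\eta\to0$, locally uniformly in time, to some $v$ with $\|v(t)-u_0\|\le LVt$. We have $\|\tau_\eta v_\eta-v_\eta\|\le V\eta$ and $q(a,a;c,c)=\sgn(a-c)(f(a)-f(c))$. Hence \eqref{eq:entropy} becomes Kru\v{z}kov's inequality in the limit. (Constants $c\in I$ suffice, as $v$ takes values in $I$.) So $v=\uloc$, and we let $\eta\to0$ in \eqref{eq:eta}.
\end{proof}

\section{Numerical schemes for the nonlocal model}\label{sec:scheme}

\subsection{Two discretizations of the integral term}

From now on $d\mu=\omega(h)h^{-1}dh$. Given weights $W_k$, let $\mu^\Delta$ be the measure with mass $W_k$ at $k\dx$, and let $\lambda=\sum_kW_k$.

The \emph{original weights} are those of \cite{DHL}. With $r=\lfloor\delta/\dx\rfloor$ they can be written as
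\[
W_k=\frac1{k\dx}\int_{\{\kappa=k\dx\}}\omega(h)\,dh,\qquad \kappa(h)=\dx\,\min\big\{\lceil h/\dx\rceil,\;r\vee1\big\},\quad 0<h\le\delta .
\]
We have $|\kappa(h)-h|\le\dx$ and $\kappa(h)\ge\dx$. Hence $3\kappa(h)\ge h+\dx$, while $\lambda=\int\omega/\kappa\,dh$.

The \emph{interpolation weights} are
\[
W_k=\int_0^\delta\big(1-|h/\dx-k|\big)_+\frac{\omega(h)}h\,dh,\qquad k\ge1 .
\]
Such weights are standard for L\'evy operators; see, e.g., \cite{dTEJ}. They interpolate $D_hu$, whereas the weights of \cite{FR} interpolate $D_hu/h$. Let $p_h$ give mass $(1-|h/\dx-k|)_+$ to $k\dx$ for $k\ge0$. This probability measure has mean $h$ and variance at most $\dx\min\{h,\dx\}$. It defines a centered coupling $\pi$ of $\mu$ and $\mu^\Delta$, and
\begin{equation}\label{eq:hatcost}
\lambda=\int_0^\delta\frac{\omega(h)}{h\vee\dx}\,dh,\qquad \cost(\pi)\le\dx^2\lambda\le2\dx^2\Lambda(\dx).
\end{equation}

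For both choices, $\mu^\Delta$ is normalized and
\begin{equation}\label{eq:moments}
\lambda\le\min\Big\{3\Lambda(\dx),\frac1{\dx}\Big\},\qquad\int\ell^2\,d\mu^\Delta(\ell)\le\bar h+\dx .
\end{equation}
Indeed, the second moment equals $\int\kappa\,\omega\,dh$ in the first case and $\bar h+\cost(\pi)$ in the second. Both choices give the usual three-point scheme when $\delta\le\dx$.

\subsection{Numerical scheme}

Let $P$ denote averaging over the cells $[(j-\frac12)\dx,(j+\frac12)\dx)$. It is an $L^1$ contraction, and $\|Pu-u\|\le\dx\TV(u)$. Starting \eqref{eq:scheme} from cell averages, we have
\[
\unum(t)=H^nPu_0,\qquad H=\mathrm{Id}-\dt\,A_{\mu^\Delta},\qquad n=\lfloor t/\dt\rfloor .
\]
The CFL condition of \cite{DHL} is
\begin{equation}\label{eq:CFL}
L\dt\le\dx .
\end{equation}
By \eqref{eq:moments} it implies $L\lambda\dt\le1$, so Lemma~\ref{lem:step} applies to $H$. We do not require the ratio $\dt/\dx$ to be fixed.

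\subsection{Properties of the time discretization}

\begin{lemma}\label{lem:euler}
Let $K$ be a convex subset of a Banach space, let $T:K\to K$ be nonexpansive, and let $0<\theta\le1$. Let $x_{n+1}=(1-\theta)x_n+\theta Tx_n$, and let $y:[0,\infty)\to K$ be a $C^1$ solution of $y'=Ty-y$ with $y(0)=x_0$. Then, for all integers $n\ge0$ and all $s\ge0$,
\[
\|x_n-y(s)\|\le\|Tx_0-x_0\|\sqrt{(n\theta-s)^2+\theta^2(1+n\theta)} .
\]
\end{lemma}

\begin{proof}
1) Put $B=\|Tx_0-x_0\|$. Variation of constants gives
\begin{equation}\label{eq:duhamel}
x_n=(1-\theta)^nx_0+\sum_{j=1}^n\theta(1-\theta)^{j-1}Tx_{n-j},\qquad
y(s)=e^{-s}x_0+\int_0^se^{-z}\,Ty(s-z)\,dz .
\end{equation}
Since $(1-\theta)\mathrm{Id}+\theta T$ is nonexpansive, $\|x_n-x_0\|\le n\theta B$. The function $d(s)=\|y(s)-x_0\|$ satisfies $d(s)\le\int_0^se^{-z}(d(s-z)+B)\,dz$, and $sB$ satisfies the corresponding equality. Gronwall's lemma gives $d(s)\le sB$.

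Let $X_i=Tx_i$ for $i\ge0$ and $Y(z)=Ty(z)$ for $z\ge0$. Extend both affinely to the past:
\[
X_i=Tx_0+i\theta(Tx_0-x_0)\quad(i<0),\qquad Y(z)=Tx_0+z(Tx_0-x_0)\quad(z<0).
\]
Then
\begin{equation}\label{eq:past}
\|X_i-Y(z)\|\le B|i\theta-z|\qquad\text{if }i<0\text{ or }z<0 .
\end{equation}
This is an equality when both are negative. Otherwise it follows from the triangle inequality through $Tx_0$.

2) Let $Z$ be an exponential random variable with mean $1$, and let $G$ be geometric, with $\mathbb P(G=j)=\theta(1-\theta)^{j-1}$ for $j\ge1$. Then $\E[\theta G]=1$. By lack of memory,
\begin{equation}\label{eq:memory}
\E\big[(1+(n-G)\theta)\mathbf 1_{G>n}\big]=0,\qquad \E\big[(1+s-Z)\mathbf 1_{Z>s}\big]=0 .
\end{equation}
Thus \eqref{eq:duhamel} reads $x_n=\E X_{n-G}$ and $y(s)=\E Y(s-Z)$.

We realize $G$ and $Z$ on one probability space so that
\begin{equation}\label{eq:clock}
\E(\theta G-Z)^2\le\theta^2 .
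\end{equation}
For $\theta=1$ we have $G=1$, and this is clear. For $\theta<1$, take $G=\lceil Z/\gamma\rceil$ with $\gamma=-\log(1-\theta)$. Then $Z-\gamma G$ is independent of $G$, so $\operatorname{Cov}(Z,G)=\gamma\operatorname{Var}G=\gamma(1-\theta)/\theta^2$. Expanding the logarithm,
\[
\E(\theta G-Z)^2=2-\theta-\frac{2\gamma(1-\theta)}\theta=2\sum_{j\ge2}\frac{\theta^j}{j(j+1)}\le\theta^2 .
\]

3) We argue by induction on $n$. The induction hypothesis, the nonexpansiveness of $T$, and \eqref{eq:past} give, for all integers $i<n$ and all real $z$,
\[
\|X_i-Y(z)\|^2\le B^2\big((i\theta-z)^2+\theta^2(1+i\theta)\mathbf 1_{i\ge0}\big).
\]
For $n=0$ this uses only \eqref{eq:past}. Take $i=n-G$ and $z=s-Z$. By Jensen's inequality and $\E(\theta G-Z)=0$,
\[
\|x_n-y(s)\|^2\le B^2\Big((n\theta-s)^2+\E(\theta G-Z)^2+\theta^2\,\E\big[(1+(n-G)\theta)\mathbf 1_{G\le n}\big]\Big).
\]
The last expectation equals $n\theta$ by \eqref{eq:memory}, and \eqref{eq:clock} completes the induction.
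\end{proof}

\begin{proposition}\label{prop:time}
Let $u_0\in\X_V$ and $L\lambda\dt\le1$. For either choice of weights,
\[
\|\unum(t)-S_{\mu^\Delta}(t)u_0\|\le V\big(\dx+L\dt\sqrt{2+L\lambda t}\,\big).
\]
Under \eqref{eq:CFL}, the right-hand side is at most $3V\dx\sqrt{1+N}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:step}, $\|H^nPu_0-H^nu_0\|\le V\dx$. Apply Lemma~\ref{lem:euler} in the affine space $u_0+L^1$, with
\[
K=\X_V\cap(u_0+L^1),\qquad T=\mathrm{Id}-(L\lambda)^{-1}A_{\mu^\Delta},\qquad\theta=L\lambda\dt,\qquad s=L\lambda t,\qquad x_0=u_0 .
\]
Then $x_n=H^nu_0$, $y(s)=S_{\mu^\Delta}(t)u_0$, $\|Tx_0-x_0\|\le V/\lambda$, and $0\le s-n\theta\le\theta$. This gives the first bound. The second follows from $L\lambda t\le3N$.
\end{proof}

\section{Convergence rates of the schemes and their optimality}\label{sec:rates}

\subsection{Initial data of bounded variation}

We denote the two errors by
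\[
e(t)=\|\unum(t)-u^\delta(t)\|,\qquad e^{\mathrm{loc}}(t)=\|\unum(t)-\uloc(t)\| .
\]
Recall the notation \eqref{eq:Lambda}. The function $\eps\Lambda(\eps)$ is nondecreasing and at most $1$. In particular,
\begin{equation}\label{eq:half}
\dx\sqrt{1+N}\le\dx+\sqrt{Lt\dx} .
\end{equation}

\begin{theorem}{\bf (Error estimates for the numerical solution)}\label{thm:BV}
Let $g$ satisfy \eqref{eq:g}, let $\omega$ be a probability density on $(0,\delta]$, and let $u_0\in\X_V$. Assume \eqref{eq:CFL}. The following bounds hold for all $\delta,\dx>0$ and $t\ge0$.

(i) With the original weights,
\[
e(t)\le7V\inf_{\eps\ge\dx}\big(\eps+Lt\dx\,\Lambda(\eps)\big)\le7V\Big(\dx+\min\big\{N\dx,\;2\sqrt{Lt\dx}\,\big\}\Big).
\]

(ii) With the original weights, if $g$ is split and $\omega(h)/h$ is nonincreasing,
\[
e(t)\le36V\dx\sqrt{1+N}.
\]

(iii) With the interpolation weights, and no further condition on $g$ or $\omega$,
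\[
e(t)\le7V\dx\sqrt{1+N}.
\]

(iv) With either choice of weights,
\[
e^{\mathrm{loc}}(t)\le V\Big(3\dx+6\sqrt{Lt(\bar h+\dx)}\,\Big).
\]
\end{theorem}

\begin{proof}
Let $d(t)=\|S_{\mu^\Delta}(t)u_0-S_\mu(t)u_0\|$. Proposition~\ref{prop:time} gives
\[
e(t)\le d(t)+3V\dx\sqrt{1+N}.
\]

(i) Fix $\eps\ge\dx$ and put $F=\eps+Lt\dx\,\Lambda(\eps)$. We have $|\kappa(h)-h|\le\dx$ and $h\vee\eps\ge(h+\eps)/2$, so Theorem~\ref{thm:dep}(i) gives $d(t)\le4VF$. Since $\dx\,\Lambda(\dx)\le\eps\Lambda(\eps)$, we also have $\dx^2(1+N)\le\eps F\le F^2$. Hence $e(t)\le7VF$. For the second inequality, choose $\eps=\dx$ and $\eps=\dx+\sqrt{Lt\dx}$.

(ii) Lemma~\ref{lem:transport}, proved below, provides a coupling of cost at most $174\,\dx^2\Lambda(\dx)$. Theorem~\ref{thm:dep}(ii) then gives $d(t)\le33V\dx\sqrt N$.

(iii) The coupling in \eqref{eq:hatcost} is centered, so Theorem~\ref{thm:dep}(ii) gives $d(t)\le V\dx\sqrt{12N}$.

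(iv) Apply Proposition~\ref{prop:local} to $\mu^\Delta$, and use \eqref{eq:moments}, Proposition~\ref{prop:time}, and \eqref{eq:half}.
\end{proof}

\begin{remark}\upshape
For the four classes of kernels in the table of the introduction, $\Lambda(\eps)$ is respectively $O(1)$, $O(|\log\eps|)$, $O(\eps^{-\alpha})$, and $o(1/\eps)$ as $\eps\to0$. This gives the last column. For the other one, take $\eps=\dx$ in the first two cases, $\eps=\dx^{1/(1+\alpha)}$ in the third, and $\eps=a\sqrt{\dx}$ with $a$ arbitrarily small in the fourth. Estimate \eqref{eq:headline} follows from $\delta s+\dx\ge s(\delta+\dx)$ for $0<s\le1$, which gives $\Lambda(\dx)\le c_\rho/(\delta+\dx)$.
\end{remark}

\subsection{General initial data}

\begin{theorem}{\bf (Main convergence theorem)}\label{thm:main}
Replace the assumption $u_0\in\X_V$ in Theorem~\ref{thm:BV} by $u_0\in L^1(\R)\cap L^\infty(\R)$ with values in $I$, and let $m$ be the modulus \eqref{eq:modulus}. Then each bound of the form $V\mathcal E$ in that theorem holds with $3m(\mathcal E)$ in its place. In particular, for either choice of weights and every $T>0$,
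\[
\sup_{0\le t\le T}e(t)\le3m\big(7\dx+14\sqrt{LT\dx}\,\big),\qquad
\sup_{0\le t\le T}e^{\mathrm{loc}}(t)\le3m\big(3\dx+6\sqrt{LT(\delta+\dx)}\,\big).
\]
Thus $\unum-u^\delta\to0$ in $L^\infty(0,T;L^1(\R))$ as $\dx\to0$, uniformly over all horizons and kernels, and $\unum\to\uloc$ in the same space as $(\delta,\dx)\to(0,0)$.
\end{theorem}

\begin{proof}
The scheme and both solution maps are $L^1$ contractions. Replacing $u_0$ by $u_0^\eta$ therefore changes each error by at most $2m(\eta)$. For $u_0^\eta$, Theorem~\ref{thm:BV} gives the bound $\mathcal E\,m(\eta)/\eta$. Take $\eta=\mathcal E$. The displayed estimates follow from (i), (iii), (iv), and \eqref{eq:half}.
\end{proof}

It remains to prove the lemma used for Theorem~\ref{thm:BV}(ii). Outside the last, incomplete cell, the original weights lengthen each interaction and lower its rate. Leaving the surplus interactions without a partner would typically have a cost of order $\dx$. We instead shorten all interactions slightly, so that only the shortest ones are left over.

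\begin{lemma}\label{lem:transport}
Suppose that $p(h)=\omega(h)/h$ is nonincreasing. For the original weights, there is a coupling $\pi$ of $\mu$ and $\mu^\Delta$ with $\cost(\pi)\le174\,\dx^2\Lambda(\dx)$.
\end{lemma}

\begin{proof}
By scaling we may take $\dx=1$. Write $\Lambda=\Lambda(1)$ and set $\kappa(0)=0$. We have $\mu^\Delta=\kappa_\#\mu_1+\kappa_\#\mu_2$, where $\#$ denotes push-forward and
\[
\mu_1=\vartheta\mu,\qquad \vartheta(h)=\min\Big\{1,\frac h{\kappa(h)}\Big\}\ge\frac h{h+1},\qquad \mu_2=\Big(\frac h{\kappa(h)}-1\Big)_+\mu .
\]

1) Let $M(h)=\mu((h,\infty))$ and $M_1(h)=\mu_1((h,\infty))$. These functions are continuous on $(0,\infty)$, and $M_1\le M$. Define the monotone rearrangement
\[
\beta(h)=\inf\{b\ge0:M_1(b)\le M(h)\}\in[0,h].
\]
For $b>0$ we have $\mu\{\beta>b\}=\mu\{M<M_1(b)\}=M_1(b)$. Hence $\beta_\#\mu=\mu_1$ on $(0,\infty)$.

Let $h\ge1$ with $p(h)>0$, and write $\beta=\beta(h)$. On $(0,h]$ we have $\vartheta(s)\ge s/(2h)$ and $p(s)\ge p(h)$. Also $M_1(\beta)\le M(h)$ and $1-\vartheta(s)\le1/s$. Therefore
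\[
\frac{p(h)(h-\beta)}4\le p(h)\frac{h^2-\beta^2}{4h}\le\mu_1((\beta,h])\le M(h)-M_1(h)\le\int_h^\infty\frac{p(s)}s\,ds .
\]
As in the proof of Hardy's inequality, we apply Cauchy--Schwarz, and then use that $p$ is nonincreasing:
\[
(h-\beta)^2p(h)\le\frac{16}{p(h)}\int_h^\infty\frac{p(s)}{s^{3/2}}\,ds\int_h^\infty\frac{p(s)}{s^{1/2}}\,ds\le\frac{32}{\sqrt h}\int_h^\infty\frac{p(s)}{\sqrt s}\,ds .
\]
The integral of the right-hand side over $h\ge1$ is at most $64\int_1^\infty p$. For $h<1$ we simply use $(h-\beta)^2p(h)\le\omega(h)$. Thus
\[
\int(h-\beta(h))^2\,d\mu\le64\int\frac{\omega(h)}{h\vee1}\,dh\le128\Lambda .
\]
Furthermore, by \eqref{eq:moments},
\[
\int(\kappa\circ\beta-\beta)^2\,d\mu\le\mu_1((0,\infty))\le\lambda\le3\Lambda .
\]

2) The measure $\mu_2$ vanishes if $r=0$. If $r\ge1$, it is carried by $(r,\delta]$, where $\kappa=r$. Its mass $m_2$ satisfies
\[
r^2m_2=r\int_r^\delta(h-r)p(h)\,dh\le\frac{r\,p(r)}2\le\frac1r\int_0^r\omega(h)\,dh\le\lambda\le3\Lambda .
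\]

3) Let $\pi$ be the image of $\mu$ under $h\mapsto(h,\kappa(\beta(h)))$, together with the mass $m_2$ at $(0,r)$ if $r\ge1$. This is a coupling of $\mu$ and $\mu^\Delta$. By Minkowski's inequality,
\[
\cost(\pi)\le\big((\sqrt{128}+\sqrt3)^2+3\big)\Lambda\le174\Lambda .\qedhere
\]
\end{proof}

\subsection{Optimality}

As for local schemes \cite{TT}, linear fluxes already provide the worst case. We use $g_{\mathrm{up}}(a,b)=a$ and $g_{\mathrm{LF}}(a,b)=(a-b)/2$. Both are split and have $L=1$.

\begin{theorem}{\bf (Lower bounds for the error)}\label{thm:sharp}
Let $u_0=\mathbf 1_{[\dx/2,\infty)}$, so that $\TV(u_0)=1$. Let $\dt\le\dx$, $\delta=r\dx$, and $t=n\dt$, with integers $r,n\ge1$.

(a) For $g_{\mathrm{LF}}$ and the original weights, if $\omega(h)/h$ is nonincreasing and $t\ge\delta$, then
\[
e(t)\ge\tfrac1{14}\,\dx\sqrt{t/\delta}.
\]

(b) The same bound holds for $g_{\mathrm{up}}$ and the interpolation weights, if $\dt=\dx$, $\dx\,\Lambda(\dx)\le\frac14$, and $t\ge100\,\delta$.

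(c) For $g_{\mathrm{up}}$ and the original weights, if $r\ge2$, $\omega$ is supported in $[\delta-\dx/2,\delta-\dx/4]$, and $t\le\delta^2/(5\dx)$, then
\[
e(t)\ge\frac{t\dx}{26\,\delta}\ge\frac{N\dx}{26}.
\]

(d) For $g_{\mathrm{LF}}$ and either choice of weights, if $t\ge\delta^2/(\bar h\vee\dx)$, then
\[
e^{\mathrm{loc}}(t)\ge\tfrac15\sqrt{t(\bar h+\dx)}.
\]
\end{theorem}

Parts (a) and (b), applied for instance to $\omega(h)=2h/\delta^2$, show that \eqref{eq:headline} is optimal jointly in $t$, $\delta$, and $\dx$ for both schemes. In part (c), $N$ can be of order $r$, and the error is then of order $\sqrt{t\dx}$. So both terms of the minimum in Theorem~\ref{thm:BV}(i) are attained, and the condition on the kernel in Theorem~\ref{thm:BV}(ii) cannot be dropped. Part (d) matches Theorem~\ref{thm:BV}(iv).

\begin{proof}
The operator $D_h$ is a Fourier multiplier, with symbol $1-e^{-i\xi h}$ for $g_{\mathrm{up}}$ and $1-\cos\xi h$ for $g_{\mathrm{LF}}$. Let $\sigma$ and $\sigma_\Delta$ be the integrals of this symbol against $\mu$ and $\mu^\Delta$. We have $Pu_0=u_0$, and $\partial_xu_0$ is a unit point mass. Since $|\widehat{\partial_xw}(\xi)|\le\xi\|w\|$ for $\xi>0$,
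\begin{equation}\label{eq:fourier}
e(t)\ge\xi^{-1}\big|(1-\dt\,\sigma_\Delta)^n-e^{-t\sigma}\big| .
\end{equation}
We also use $\chi(y)=(1-\cos y)/y$. Its Taylor series shows that $\frac38\le\chi'\le\frac12$ on $[0,1]$.

(a) Here $h\le\kappa(h)\le\delta$. On $((k-1)\dx,k\dx]$, the mean of $\kappa(h)-h$ with respect to the weight $h\,dh$ is $\dx(\frac k2-\frac13)/(k-\frac12)\ge\dx/3$. Both $\kappa(h)-h$ and $\omega(h)/h$ are nonincreasing on this interval. Chebyshev's integral inequality, summed over $k$, gives $\int(\kappa-h)\,\omega\,dh\ge\dx/3$.

Take $\xi=(t\delta)^{-1/2}$, so that $\xi\delta\le1$. Then
\[
\sigma_\Delta-\sigma=\xi\int\big(\chi(\xi\kappa)-\chi(\xi h)\big)\omega\,dh\ge\frac{\xi^2\dx}8,\qquad t\sigma_\Delta\le\frac{t\xi^2\delta}2=\frac12 .
\]
Since $0\le(1-\dt\,\sigma_\Delta)^n\le e^{-t\sigma_\Delta}$, the modulus in \eqref{eq:fourier} is at least $e^{-1/2}\dx/(8\delta)$. This proves (a).

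(b) Take the same $\xi$, so that now $\xi\delta\le\frac1{10}$. Taylor's formula and the centered coupling \eqref{eq:hatcost} give
\[
|\sigma_\Delta-\sigma|\le\tfrac12\xi^2\cost(\pi)\le\tfrac14\xi^2\dx .
\]
The measure $\mu^\Delta$ is normalized and carried by $(0,\delta]$. Hence $|\sigma_\Delta|\le\xi$ and $|\sigma_\Delta-i\xi|\le\xi^2\delta/2\le\xi/20$, so that $\re(\sigma_\Delta^2)\le-\frac9{10}\xi^2$. For $w=\dx\,\sigma_\Delta$ we have $|w|\le\frac1{10}$, and therefore
\[
\log|1-w|\ge-\re w-\tfrac12\re(w^2)-\tfrac12|w|^3\ge-\re w+\tfrac25\xi^2\dx^2 .
\]
Multiplying by $n=t/\dx$ gives $\log|1-w|^n\ge-t\re\sigma+\frac3{20}\dx/\delta$. As $t\re\sigma\le\frac12$, the modulus in \eqref{eq:fourier} is at least $\frac3{20}e^{-1/2}\dx/\delta$. This proves (b).

(c) The measure $\mu^\Delta$ is concentrated at $\delta$. For $\xi=2\pi/\delta$ we get $\sigma_\Delta=0$ and
\[
\sigma=\int\big(1-e^{i\xi(\delta-h)}\big)\frac{\omega(h)}h\,dh .
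\]
On the support of $\omega$, we have $\frac\pi{2r}\le\xi(\delta-h)\le\frac\pi r\le\frac\pi2$ and $\frac34\delta\le h\le\delta$. Consequently
\[
\dx/\delta^2\le|\operatorname{Im}\sigma|\le|\sigma|\le5\dx/\delta^2 .
\]
Since $|1-e^{-z}|\ge|z|/4$ for $|z|\le1$, \eqref{eq:fourier} gives $e(t)\ge t\dx/(8\pi\delta)$. Finally, $N\le t/\delta$.

(d) Here $f=0$ and $\uloc=u_0$, so \eqref{eq:fourier} holds for $e^{\mathrm{loc}}$ with $\sigma$ replaced by $0$. Let $b=\int\ell^2\,d\mu^\Delta$. The formulas following \eqref{eq:moments} give $b\ge\bar h$, because $\kappa(h)\ge h$. Also $b\ge\dx$ by normalization. Take $\xi=(tb)^{-1/2}$. Then $\xi\delta\le1$ and $\frac38\le t\sigma_\Delta\le\frac12$, so
\[
e^{\mathrm{loc}}(t)\ge(1-e^{-3/8})\sqrt{tb}\ge\tfrac15\sqrt{t(\bar h+\dx)} .\qedhere
\]
\end{proof}

\end{document}
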